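# Cold Resonances of the Nonequilibrium Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the temperature $T_m$ measured by a harmonic cavity weakly coupled to a periodically driven two-state system. Simulations of this model by Ritort showed a resonance in $T_m$ and suggested that $T_m$ never falls below the bath temperature $T$. We derive the line shape and prove this inequality for a fixed cavity in the limit of weak coupling. We then show that the inequality is false in general, however weak the coupling. A narrow cavity tuned just below certain half-harmonics of the drive meets a second family of resonances, at which $T_m$ can lie below $T$ by a finite amount. For every waveform we determine the lowest temperature measurable at weak coupling. It equals $T(1+\sqrt{1-\rho^2})/2$, where $\rho<1$ is a normalized Fourier coefficient of the instantaneous susceptibility. A sinusoidal field of any amplitude can cool the cavity, and the optimal universal bound is $T/2$.

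## 1. Thermometers out of Equilibrium

In equilibrium, the reading of a thermometer does not depend on how the thermometer is built. In a driven system it usually does, and much of the difficulty in defining a nonequilibrium temperature (NET) comes from this fact [1]. An operational definition is still available. One couples an oscillator to the system, gives the oscillator a bath of its own, and adjusts that bath until no heat is exchanged on average.

Cugliandolo, Kurchan and Peliti related the reading of an oscillator thermometer to the ratio of noise to dissipation at its frequency [2]. Exartier and Peliti analyzed such measurements in driven systems [3], and Hatano and Jou showed that the outcome depends on the form of the coupling [4]. For a stationary driven Brownian particle, simulations confirm that a weakly coupled oscillator thermalizes at the fluctuation-dissipation ratio [5]. More recently, frequency-resolved violations of the fluctuation-dissipation theorem have been bounded in terms of entropy production [6]. Such bounds limit the size of a violation. Here we are concerned with its sign, and with how cold a thermometer can read.

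## 2. Motivation

Ritort proposed an ac-driven two-state system as a test case for NET measurements [7]. His simulations gave three findings:

- The reading has a peak when the cavity is tuned to the drive.
- At high cavity frequency, the excess temperature first grows linearly with the dissipated power and then saturates.
- No parameters were found for which $T_m<T$.

He suggested that the last property is general and left its meaning open.

Driving is known to cool oscillators in other settings. Examples are modulated couplings to a bath mode [8] and Floquet-state cooling [9], both of which select bath frequencies. Driven quantum two-level baths can amplify and squeeze a mode [10]. The work closest to our resonant regime is that of Awasthi and Dutta [11]. They prescribed periodic friction and noise for a Brownian oscillator and found special low-friction states when twice its frequency is a harmonic of the modulation. In the model of ref. 7 these coefficients cannot be prescribed. Friction, noise and stiffness all come from one nonlinear classical spin in contact with one bath, and the question is what they allow together.

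We answer this question without changing the model. The inequality $T_m\ge T$ holds if the coupling is sent to zero at fixed cavity damping. It fails when the damping is comparable to that induced by the spin, and we find the sharp bound that replaces it. Section 3 describes the model, Section 4 contains the results and their proofs, and Section 5 discusses the mechanism.

## 3. Model

### 3.1 The system

A spin $\sigma=\pm1$ of moment $\mu$ is driven by a continuous field $H(t)$ of period $2\pi/\omega$. Put $u=\mu H/k_BT$. As in ref. 7, the barrier is independent of the field, and the spin flips at the Glauber rate $\alpha(1-\sigma\tanh u)/2$, where $\alpha=1/\tau_{\rm relax}$. The magnetization $m(t)$ of the uncoupled spin is the periodic solution of

$$\dot m=\alpha(h-m),\qquad h=\tanh u .$$

Two further functions will be needed:

$$c=1-h^2,\qquad f=c+(h-m)^2 .$$

The first is the instantaneous equilibrium susceptibility, and the second will describe the noise. A bar denotes a time average, an asterisk denotes complex conjugation, and $F_n=\overline{Fe^{in\omega t}}$.

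The variance $v=1-m^2$ satisfies $\dot v=\alpha(f-v)$ and $f+v=2(1-mh)$. It follows that

$$\overline{1-m^2}=\overline{1-mh}=f_0,\qquad (1-mh)_n=\frac{\alpha-in\omega/2}{\alpha-in\omega}\,f_n. \tag{1}$$

Parseval's identity and $f\ge c>0$ give

$$f_0-c_0=2\sum_{n\ge1}\frac{n^2\omega^2|h_n|^2}{\alpha^2+n^2\omega^2},\qquad |f_n-c_n|\le f_0-c_0 . \tag{2}$$

We call an integer $n\ge1$ *admissible* if $n$ is odd, or if $n$ is even and $h_{n/2}=0$. This means that the magnetization has no component at frequency $n\omega/2$. Define

$$\rho=\max_{n\ \rm admissible}\frac{|c_n|}{c_0},\qquad \theta_{\min}=\frac{1+\sqrt{1-\rho^2}}{2}. \tag{3}$$

The maximum exists and is less than 1, because $c_n\to0$ and $c$ is continuous and positive. Both quantities depend only on the waveform.

### 3.2 The cavity

The cavity is an oscillator with coordinate $x$, mass $M$, frequency $\omega_0$ and friction coefficient $\gamma$. Its bath has temperature $T'$, and the interaction energy is $-\epsilon\sigma x$. We use the variables

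$$q=x\sqrt{M/k_BT},\qquad \lambda=\epsilon/\sqrt{Mk_BT}>0,\qquad \Gamma=\gamma/M>0,\qquad \theta=T'/T>0 .$$

The coupled dynamics is

$$\begin{aligned}
dq&=p\,dt,\\
dp&=(-\omega_0^2q-\Gamma p+\lambda\sigma)\,dt+\sqrt{2\Gamma\theta}\,dB,\\
d\sigma&=\alpha(\phi-\sigma)\,dt+dN,\qquad \phi=\tanh(u+\lambda q).
\end{aligned}\tag{4}$$

Here $B$ is a Brownian motion, and $N$ is a jump martingale with variance rate $2\alpha(1-\sigma\phi)$.

The vector $y=(q,p)$ is the sum of a Gaussian response to $B$ and a bounded response to $\lambda\sigma$. A periodic steady state therefore exists by the Krylov–Bogoliubov argument, and all its moments are finite.

For uniqueness, regard the spin as being redrawn at Poisson times of rate $\alpha$. If exactly one redraw occurs in a period, either sign has positive probability and the subsequent motion is a nondegenerate Gaussian one. The one-period kernel from any point thus dominates a measure with everywhere positive density, which excludes two distinct steady states. Uniqueness and the moment bounds make steady-state moments continuous in $\theta$. We denote steady-state expectations by $\langle\cdot\rangle$.

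The power delivered to the cavity, in units of $k_BT$, is

$$J=\lambda\overline{\langle\sigma p\rangle}=\Gamma\big(\overline{\langle p^2\rangle}-\theta\big). \tag{5}$$

A *reading* $T_m/T$ is a value of $\theta$ at which $J=0$. We also use the virial identity

$$\omega_0^2\overline{\langle q^2\rangle}=\overline{\langle p^2\rangle}+\lambda\overline{\langle\sigma q\rangle}. \tag{6}$$

Suppose that $\lambda$, $\Gamma$, $\theta$ and $\omega_0^{\pm1}$ are bounded. A bound on $\overline{\langle p^2\rangle}$ then bounds $\langle|y|^2\rangle$ at all times. Indeed, eq. (6) bounds the time average of the mean energy $E$, and $E$ is periodic with $\dot E\le\lambda\sqrt{2E}+\Gamma\theta$.

## 4. Results

In all limits $\lambda\to0$, the drive and $\alpha$ are held fixed. The letter $C$ denotes constants independent of $\lambda$.

**Theorem 1 (Hot resonances).** *Fix $\omega_0$ and $\Gamma$, and put $\kappa=\alpha/(\alpha^2+\alpha\Gamma+\omega_0^2)$. Uniformly for bounded $\theta$,*

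$$J=\lambda^2\kappa c_0(\theta_m-\theta)+O(\lambda^3),$$

*where*

$$\theta_m=1+\frac2{c_0}\sum_{n\ge1}\frac{n^2\omega^2|h_n|^2}{\alpha^2+n^2\omega^2}\left[1+\frac{\alpha\Gamma(\alpha^2+\alpha\Gamma+\omega_0^2)}{(\omega_0^2-n^2\omega^2)^2+\Gamma^2n^2\omega^2}\right]. \tag{7}$$

*In particular, $\theta_m>1$ for every nonconstant field.*

The next result concerns a cavity whose linewidth, and whose distance from $\Omega=n\omega/2$, are both of order $\lambda^2$:

$$\Gamma=\lambda^2g,\qquad \omega_0=\Omega-\lambda^2\Delta .$$

We introduce the abbreviations

$$\begin{gathered}
r=\frac\Omega\alpha,\qquad \eta=\frac{\alpha}{\alpha^2+\Omega^2},\qquad G=c_0+\frac g\eta,\qquad \zeta=G-i\Big(\frac{c_0}r+\frac{2\Delta}\eta\Big),\\
k=\Big(\frac ir-1\Big)c_n,\qquad s=\frac{|k|}{|\zeta|},\qquad D=\frac{1+ir}{1-2ir}f_n,\qquad A=f_0-{\rm Re}\,\frac{k^*D}{\zeta}.
\end{gathered}\tag{8}$$

**Theorem 2 (Cold resonances).** *Let $n$ be admissible and let $g,\Delta>0$. Then $s<1$ and $A>0$. Uniformly for bounded $\theta$,*

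$$\lim_{\lambda\to0}\frac J{\lambda^2}=\frac{g\,[A-(c_0-Gs^2)\theta]}{G(1-s^2)}. \tag{9}$$

*If $Gs^2<c_0$, readings exist for small $\lambda$, and those in a bounded range converge to*

$$\theta_m=\frac{A}{c_0-Gs^2}. \tag{10}$$

Our main result covers all ways in which the linewidth and the detuning may depend on the coupling.

**Theorem 3 (Lowest measurable temperature).**

*(a) Fix the drive, $\alpha$, bounds $0<\omega_-\le\omega_+$ and $\Gamma_+$, and $\delta>0$. For all sufficiently small $\lambda$, every cavity with $\omega_-\le\omega_0\le\omega_+$ and $\Gamma\le\Gamma_+$ has $J>0$ whenever $\theta\le\theta_{\min}-\delta$. No such cavity has a reading in that range.*

*(b) For every drive and every $\delta>0$, there are $\alpha,n,g,\Delta$ such that the cavity of Theorem 2 has a reading below $\theta_{\min}+\delta$ for all sufficiently small $\lambda$. If $\rho>0$, they can be chosen so that also $J<0$ at $T'=T$.*

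*(c) For $u=a\cos\omega t$, one has $\frac12<\theta_{\min}<1$ for every $a>0$, and $\theta_{\min}\to\frac12$ as $a\to\infty$.*

Thus, at weak coupling, the inequality $T_m\ge T$ holds for all relaxation rates and cavities exactly when $\rho=0$. No sinusoidal field meets this condition.

### 4.1 Broad cavities

Let ${\cal C}(X,Y)$ be the time average of the equal-time covariance of $X$ and $Y$. By eq. (4), periodicity of the covariances of $\sigma$ with $q$ and with $p$ gives

$$\begin{aligned}
\alpha\,{\cal C}(\sigma,q)&={\cal C}(\sigma,p)+\alpha\,{\cal C}(\phi,q),\\
(\alpha+\Gamma)\,{\cal C}(\sigma,p)+\omega_0^2\,{\cal C}(\sigma,q)&=\lambda\,{\cal C}(\sigma,\sigma)+\alpha\,{\cal C}(\phi,p).
\end{aligned}$$

The equations for the means give $\lambda\overline{\langle\sigma\rangle\langle p\rangle}=\Gamma\overline{\langle p\rangle^2}$. Eliminating ${\cal C}(\sigma,q)$, we obtain the exact identity

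$$J=\Gamma\overline{\langle p\rangle^2}+\lambda\kappa\big[\lambda\,{\cal C}(\sigma,\sigma)-\omega_0^2\,{\cal C}(\phi,q)+\alpha\,{\cal C}(\phi,p)\big]. \tag{11}$$

Let $y^0=(q^0,p^0)$ be the stationary response of the cavity to $B$ alone. It is a centered Gaussian vector with covariance ${\rm diag}(\theta/\omega_0^2,\theta)$.

*Proof of Theorem 1.* For a fixed cavity, $y-y^0=O(\lambda)$ on every path. Hence $\phi=h+\lambda cq^0+O(\lambda^2)$ in $L^2$, and $\langle\sigma\rangle=m+O(\lambda)$. By eq. (1), the bracket in eq. (11) equals $\lambda(f_0-c_0\theta)+O(\lambda^2)$.

The mean $\langle p\rangle$ is the linear response to the force $\lambda\langle\sigma\rangle$, so

$$\Gamma\overline{\langle p\rangle^2}=2\lambda^2\sum_{n\ge1}\frac{\Gamma n^2\omega^2|m_n|^2}{(\omega_0^2-n^2\omega^2)^2+\Gamma^2n^2\omega^2}+O(\lambda^3).$$

Inserting $|m_n|^2=\alpha^2|h_n|^2/(\alpha^2+n^2\omega^2)$ and eq. (2) gives eq. (7). ∎

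The two terms in the bracket of eq. (7) correspond to the continuous and line parts of the spectrum, familiar from the two-state theory of stochastic resonance [12]. For Theorem 3 we need a one-sided estimate that allows $\Gamma$ to shrink.

**Lemma 1.** *Consider a sequence with $\lambda\to0$ and $\Gamma/\lambda^2\to\infty$, along which $\Gamma$, $\theta$, $\omega_0^{\pm1}$ and $\overline{\langle p^2\rangle}$ are bounded. Then $J\ge\lambda^2\kappa\,[f_0-c_0\theta+o(1)]$.*

*Proof.* The propagator of the damped cavity is bounded by $Ce^{-\Gamma t/C}$. This follows by differentiating $p^2+\omega_0^2q^2+\delta_0\Gamma qp$ with a small fixed $\delta_0$. From eq. (4),

$$\sigma(t)-\langle\sigma(t)\rangle=\int_{-\infty}^te^{-\alpha(t-t')}\big[\alpha(\phi-\langle\phi\rangle)\,dt'+dN\big].$$

Therefore $y-\langle y\rangle-y^0$ is $\lambda$ times the convolution of the last bracket with a deterministic kernel. The $L^1$ norm and the squared $L^2$ norm of this kernel are at most $C/\Gamma$.

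Since $\tanh$ is 1-Lipschitz, $\|\phi-\langle\phi\rangle\|_2\le C\lambda$. Minkowski's inequality and the martingale isometry give

$$\|y-\langle y\rangle-y^0\|_2\le C\big(\lambda^2/\Gamma+\lambda/\sqrt\Gamma\big)\to0,$$

uniformly in time. Thus $\phi=h+\lambda c\,(q^0+\langle q\rangle)+o(\lambda)$ in $L^2$, and $\langle\sigma\rangle=m+O(\lambda)$. The bracket in eq. (11) equals $\lambda[f_0-c_0\theta+o(1)]$, and the remaining term is nonnegative. ∎

### 4.2 Constitutive equation

Letting $\omega_0\to\infty$ in eq. (7) at fixed $\Gamma$ gives the high-frequency reading

$$\theta_\infty=\frac{f_0}{c_0}=1+\frac{\overline{(h-m)^2}}{c_0}.$$

The entropy production of the uncoupled spin, in units of $k_B$, is

$$P=\overline{u\dot m}=\alpha\,\overline{(u-{\rm artanh}\,m)(h-m)} .$$

Since ${\rm artanh}$ has slope at least 1, we obtain $0\le\theta_\infty-1\le P/(\alpha c_0)$. The upper bound is asymptotically an equality for weak fields. Both $P$ and the excess temperature are quadratic in the lag $h-m$, which explains why their relation is linear.

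Ref. 7 instead holds $\tau=\Gamma/\omega_0^2$ fixed. The bracket in eq. (7) then tends to

$$1+\frac{\alpha\tau(1+\alpha\tau)}{1+n^2\omega^2\tau^2}.$$

With either convention, the high-frequency reading for a sinusoidal field tends to $1/c_0$ as $\omega\to\infty$.

The parameters of ref. 7 correspond to $a\simeq2.015$. A hand quadrature with step $\pi/8$ in $\omega t$ gives $1/c_0\simeq2.83$, in agreement with the reported plateau $2.8(1)$. At slow driving, however, eq. (7) has much higher peaks than the fits tabulated there. The coupling used in those simulations is not stated, and we do not claim to reproduce the fitted curves.

### 4.3 Narrow cavities

When $\Gamma=O(\lambda^2)$, the spin changes the state of the cavity at leading order. We treat this regime with perturbed test functions [13]. Define

$$z=\omega_0q+ip+\lambda b\sigma,\qquad b=\frac{i}{\alpha-i\omega_0}.$$

This choice of $b$ cancels the terms proportional to $\sigma$ in the drift, and eq. (4) gives exactly

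$$dz=(-i\omega_0z+\lambda\alpha b\phi-i\Gamma p)\,dt+\lambda b\,dN+i\sqrt{2\Gamma\theta}\,dB. \tag{12}$$

Put $\xi=z-\langle z(t)\rangle$. We consider the joint law of $(t,\xi)$ with $t$ uniformly distributed over one period.

**Lemma 2.** *Consider a sequence with $\lambda\to0$, $\omega_0\to\Omega>0$ and $\Gamma/\lambda^2\to g\in[0,\infty)$. Suppose that $\theta$ converges, to a limit also denoted by $\theta$, and that $\overline{\langle p^2\rangle}$ is bounded. Along a subsequence, the law of $(t,\xi)$ converges weakly to a law $\nu$, and*

$$U:=\tfrac12\langle|\xi|^2\rangle_\nu\le\liminf\overline{\langle p^2\rangle}.$$

*Moreover, one of the following holds.*

*(i) For every integer $n$, $|n\omega-2\omega_0|/\lambda^2\to\infty$, and $GU=f_0+(G-c_0)\theta$.*

*(ii) For one admissible $n$, $(n\omega/2-\omega_0)/\lambda^2\to\Delta\in\mathbb R$. Then $s<1$ and*

$$G(1-s^2)\,U=A+(G-c_0)\theta. \tag{13}$$

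*Proof.* The second-moment bound of Section 3.2 gives tightness. By eq. (6), $\frac12\overline{\langle|z|^2\rangle}=\overline{\langle p^2\rangle}+O(\lambda)$, so the bound on $U$ follows from Fatou's lemma. After passing to a subsequence, either every ratio in (i) diverges or exactly one converges.

Suppose that the convergent ratio belongs to an even $n$. The Fourier component $n/2$ of the mean of eq. (12) is

$$i(\omega_0-n\omega/2)\langle z\rangle_{n/2}=\lambda\alpha b\,h_{n/2}+O(\lambda^2).$$

The left side is $O(\lambda^2)$, so $h_{n/2}=0$. Hence $n$ is admissible.

*Step 1: the generator.* Let $\psi(t,\xi)$ be smooth, periodic in $t$ and compactly supported in $\xi$. We have $q-\langle q\rangle={\rm Re}\,\xi/\omega_0+O(\lambda)$, and therefore

$$\phi-\langle\phi\rangle=\frac{\lambda c}{\omega_0}{\rm Re}\,\xi+O\big(\lambda^2(1+|\xi|^2)\big).$$

The jumps of $\xi$ have size $O(\lambda)$. Taylor expansion of the generator gives ${\cal L}\psi={\cal D}\psi+\lambda^2{\cal A}_\sigma\psi+o(\lambda^2)$, uniformly. Here ${\cal D}$ is the derivative along the free flow $(t,\xi)\mapsto(t+t',e^{-i\omega_0t'}\xi)$, and

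$${\cal A}_\sigma\psi=\partial_F\psi+\alpha(1-\sigma h)\,\partial_b^2\psi+g\theta\,\partial_i^2\psi,\qquad F=\ell c\,{\rm Re}\,\xi-ig\,{\rm Im}\,\xi .$$

The symbol $\partial_X$ denotes the derivative in the direction of the complex number $X$. In ${\cal A}_\sigma$ the constant $b$ is evaluated at $\Omega$, and

$$\ell=\alpha b/\Omega=\eta\,(i/r-1).$$

*Step 2: removal of the spin.* Set

$$\tilde\psi=\int_0^\infty e^{-\alpha t'}\psi(t+t',e^{-i\omega_0t'}\xi)\,dt'.$$

This function has compact support and satisfies $(\alpha-{\cal D})\tilde\psi=\psi$. Hence

$${\cal L}[(\sigma-m)\tilde\psi]=-(\sigma-m)\psi+O(\lambda).$$

Stationarity gives $\overline{\langle(\sigma-m)\psi\rangle}\to0$. This extends to continuous compactly supported $\psi$ by uniform approximation. We may thus replace $\sigma$ by $m$ in ${\cal A}_\sigma$, and obtain

$$\lambda^{-2}\,\overline{\langle{\cal D}\psi\rangle}+\langle{\cal A}_m\psi\rangle_\nu\to0. \tag{14}$$

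*Step 3: selection of harmonics.* Apply eq. (14) to $e^{ij\omega t}|\xi|^2$ and $e^{ij\omega t}\xi^2$, each multiplied by a smooth radial cutoff at radius $L$. These are eigenfunctions of ${\cal D}$, with eigenvalues $ij\omega$ and $i(j\omega-2\omega_0)$. If the eigenvalue divided by $\lambda^2$ diverges, the $\nu$-average of the function must vanish.

Now let $L\to\infty$. For every continuous periodic function $X(t)$, Fourier approximation gives

$$\langle X|\xi|^2\rangle_\nu=2UX_0,\qquad \langle X\xi^2\rangle_\nu=2SX_{-n}. \tag{15}$$

Here $S=\frac12\langle e^{in\omega t}\xi^2\rangle_\nu$ in case (ii), and $S=0$ in case (i).

*Step 4: the moment equations.* Apply eq. (14) to the cut-off version of $|\xi|^2/2$ and, in case (ii), to that of $e^{in\omega t}\xi^2/2$. Terms containing derivatives of the cutoff are bounded by $C(1+|\xi|^2)\mathbf 1_{|\xi|\ge L}$, so they disappear as $L\to\infty$. Using eq. (15), we find

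$$\begin{aligned}
0&=-(\eta c_0+g)U+{\rm Re}(\ell^*c_n^*S)+\alpha|b|^2\,\overline{1-mh}+g\theta,\\
0&=(2i\Delta+\ell c_0-g)S+\ell c_nU+\alpha b^2(1-mh)_n .
\end{aligned}$$

We have $\alpha|b|^2=\eta$. In case (ii), eq. (1) with $n\omega=2\Omega$ gives $\alpha b^2(1-mh)_n=-\eta D$. The equations become

$$GU=f_0+(G-c_0)\theta+{\rm Re}(k^*S),\qquad \zeta S=kU-D. \tag{16}$$

The first equation with $S=0$ is the assertion in case (i). In case (ii), eliminating $S$ gives eq. (13).

*Step 5: proof that $s<1$.* Encode a pair $(U,S)$ as the real symmetric matrix with diagonal entries $U\pm{\rm Re}\,S$ and off-diagonal entry ${\rm Im}\,S$. Call it $\Sigma$. It is positive semidefinite because $|S|\le U$.

Equations (16) state that $K\Sigma+\Sigma K^{\sf T}+Q=0$. Here $K$ is the real-linear map $w\mapsto-(\zeta w-kw^*)/2$, and $Q$ encodes the pair $(f_0+(G-c_0)\theta,\,-D)$. Since $|D|\le|f_n|<f_0$, the matrix $Q$ is positive definite.

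Testing this equation on a left eigenvector of $K$ shows that each eigenvalue has negative real part. Therefore $4\det K=|\zeta|^2-|k|^2>0$. ∎

In case (ii), eq. (2) and $s<1$ also give

$$A\ge f_0-s|f_n|\ge c_0-s|c_n|>0. \tag{17}$$

### 4.4 The resonant line shape

Lemma 2 only bounds the energy from below, because rare oscillations of large amplitude could carry energy that is lost in the weak limit. To prove Theorem 2 we exclude them with a Lyapunov function for the full nonlinear dynamics.

*Proof of Theorem 2.* Put $Z=e^{i\Omega t}z$. Time averages are now taken over $4\pi/\omega$. We identify $\mathbb C$ with $\mathbb R^2$, and a dot denotes the Euclidean product. Define

$$\Phi(t,Z)=\frac{\Omega^2}{\lambda^2}\Big[\ln\cosh\Big(u+\frac\lambda\Omega{\rm Re}(e^{-i\Omega t}Z)\Big)-\ln\cosh u\Big].$$

By eq. (12), the drift of $Z$ is $\lambda^2Y+O(\lambda^3(1+|Z|))$, where

$$Y=i\Delta Z+\ell\,\nabla\Phi-ig\,e^{i\Omega t}\,{\rm Im}(e^{-i\Omega t}Z),\qquad \bar Y=(i\Delta-g/2)Z+\ell\,\nabla\bar\Phi .$$

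The function $\bar\Phi$ is convex, its Hessian is bounded by the identity, and $\bar\Phi(0)=0$. Admissibility gives

$$\nabla\bar\Phi(0)=\frac\Omega\lambda\,\overline{he^{i\Omega t}}=0 .$$

Hence $0\le\bar\Phi\le|Z|^2/2$ and $Z\cdot\nabla\bar\Phi\ge\bar\Phi$.

*Step 1: removal of the oscillating drift.* Set

$$\Psi(t,Z)=\int_0^t(Y-\bar Y)\,dt',\qquad W=Z-\lambda^2\Psi(t,Z).$$

The function $\Psi$ is periodic in $t$. It satisfies $|\Psi|\le C(\lambda^{-1}+|Z|)$, and its first and second derivatives in $Z$ are $O(1)$ and $O(\lambda)$, respectively. In particular, $|W-Z|\le C\lambda(1+|Z|)$.

The drift of $Z$ is $O(\lambda+\lambda^2|Z|)$, and $\bar Y$ is Lipschitz uniformly in $\lambda$. Itô's formula therefore shows that $W$ has drift

$$\lambda^2\bar Y(W)+O\big(\lambda^3(1+|W|)\big). \tag{18}$$

Its Brownian coefficient is $O(\lambda)$, and its jumps are $O(\lambda)$ and occur at a bounded rate.

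*Step 2: a fourth-moment bound.* Let

$$V(W)=\tfrac12\Delta|W|^2+\frac\eta r\,\bar\Phi(W).$$

Since $\Delta>0$, this function is comparable to $|W|^2$ uniformly in $\lambda$. It also satisfies $W\cdot\nabla V\ge V$ and $\nabla\bar\Phi\cdot\nabla V\ge0$. The averaged drift can be written as

$$\bar Y=i\nabla V-\tfrac12gW-\eta\nabla\bar\Phi .$$

The first term is orthogonal to $\nabla V$, so $\nabla V\cdot\bar Y\le-gV/2$. The Hessian of $V^2$ is $O(1+|W|^2)$, and eq. (18) gives

$${\cal L}V^2\le\lambda^2\big[-gV^2+C\lambda(1+V^2)+C(1+V)\big].$$

The left side has zero steady-state average. Thus $\overline{\langle|W|^4\rangle}\le C$ for small $\lambda$.

It follows that $\overline{\langle p^2\rangle}$ is bounded and that $|\xi|^2$ is uniformly integrable. Case (ii) of Lemma 2 applies, so $s<1$, and $A>0$ by eq. (17).

*Step 3: the mean.* Expanding $\bar\Phi$ gives

$$\bar Y(W)=-\tfrac12\eta\,(\zeta W-kW^*)+O(\lambda|W|^2).$$

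The linear part is invertible because $s<1$. The average of eq. (18) vanishes, so $\overline{\langle W\rangle}=O(\lambda)$. Since $\langle W\rangle$ varies by only $O(\lambda^2)$ over a period, $\langle z\rangle\to0$ uniformly in time.

Consequently $\overline{\langle p^2\rangle}\to U$, where $U$ is given by eq. (13) and does not depend on the subsequence. Equation (5) now yields eq. (9). The convergence is uniform because the argument allows any convergent sequence of values of $\theta$. The statement about readings follows from the continuity of $J$. ∎

### 4.5 The lowest temperature

*Proof of Theorem 3(a).* Suppose that the assertion fails. Then there is a sequence with $\lambda\to0$, $J\le0$ and $\theta\le\theta_{\min}-\delta$. By eq. (5), $\overline{\langle p^2\rangle}\le\theta$. Pass to a subsequence on which $\omega_0$ and $\theta$ converge and $\Gamma/\lambda^2$ converges in $[0,\infty]$. We write $\theta$ for its limit.

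If $\Gamma/\lambda^2\to\infty$, Lemma 1 gives $\theta\ge f_0/c_0\ge1$, a contradiction.

Otherwise Lemma 2 applies, and $U\le\theta$. In case (i), it gives $GU\ge f_0+(G-c_0)U$. Hence $\theta\ge U\ge f_0/c_0\ge1$, again a contradiction.

In case (ii), eqs. (13) and (17), together with $G\ge c_0$, give

$$c_0(1-s^2)\,U\ \ge\ (c_0-Gs^2)\,U\ \ge\ A\ \ge\ c_0(1-\rho s).$$

With $R=\sqrt{1-\rho^2}$, we have the identity

$$2(1-\rho s)-(1+R)(1-s^2)=\big(\sqrt{1-R}-s\sqrt{1+R}\big)^2\ge0 .$$

Therefore

$$\theta\ge U\ge\frac{1-\rho s}{1-s^2}\ge\frac{1+R}2=\theta_{\min},$$

which is the final contradiction. ∎

*Proof of Theorem 3(b).* Choose an admissible $n$ with $|c_n|=\rho c_0$, and set $\Delta=c_0R/(2\Omega)>0$. In the explicit formula (10), let $\alpha\to\infty$ with $g/\eta\to0$.

By eq. (2), $f_0\to c_0$ and $D\to c_n$. Also $G\to c_0$ and $r/\eta\to\Omega$, so that

$$rk\to ic_n,\qquad r\zeta\to-ic_0(1+R).$$

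It follows that

$$s^2\to\frac{1-R}{1+R},\qquad A\to c_0R,\qquad c_0-Gs^2\to\frac{2c_0R}{1+R}>0 .$$

Thus $\theta_m\to(1+R)/2$. Fix $\alpha$ and $g$ for which $\theta_m<\theta_{\min}+\delta$, and apply Theorem 2. If $\rho>0$, we may also require $\theta_m<1$, and eq. (9) is then negative at $\theta=1$. ∎

*Proof of Theorem 3(c).* For a sinusoidal field, $h$ contains only odd harmonics and $c$ contains only even ones. Every multiple of 4 is therefore admissible.

Suppose that $c_{4j}=0$ for all $j\ge1$. Then $c(t)+c(t+\pi/2\omega)$ is constant. Equivalently, $X(w)+X(1-w)$ is constant for $0\le w\le1$, where $X(w)={\rm sech}^2(a\sqrt w)$. The function $X$ is meromorphic and has poles, all on the negative real axis. At those points $X(1-w)$ is regular, so the sum cannot be constant. Hence $\rho>0$.

For large $a$, we have $c_0\ge1/(Ca)$ and $c\le4e^{-2a|\cos\omega t|}$. The normalized weight $c/c_0$ therefore concentrates at the zeros of $\cos\omega t$, where $e^{4i\omega t}=1$. Thus $c_4/c_0\to1$, and $\theta_{\min}\to1/2$. ∎

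## 5. Discussion

We have found two kinds of resonance in the NET of a driven two-state system. The hot ones come from the oscillating magnetization, which forces the cavity directly. The cold ones come from the oscillating susceptibility, which modulates the friction and the stiffness of the cavity together. They are absent from the second-order result (7) because the limits $\lambda\to0$ and $\Gamma\to0$ do not commute near $2\omega_0=n\omega$.

The value $T/2$ has a simple interpretation. In a strong sinusoidal field, a fast spin is saturated except during short intervals around the zeros of the field. During these intervals it softens the cavity and exerts friction on it, with the accompanying thermal noise. If $\omega_0\simeq2\omega$, the friction always acts on the same quadrature and holds that quadrature at temperature $T$. The softening and a small detuning make the orbits in the rotating frame narrow ellipses, so the other quadrature carries almost no energy. Half of the equipartition energy remains.

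This bound differs from the familiar factor of two in parametric squeezing [14]. That factor limits the variance of one quadrature while the total energy increases. Here the total energy decreases, and at $T'=T$ the drive pumps heat out of the bath of the cavity.

The results suggest a direct experimental test. One should use a cavity near twice the driving frequency, with an intrinsic linewidth below the spin-induced damping $\lambda^2\eta c_0$, and with $\omega\tau_{\rm relax}\ll1$. Equation (10) predicts a dip below $T$ on the low-frequency side. In the fast-spin limit, the dip of order $n=4$ lies at

$$\omega_0=2\omega-\frac{\lambda^2\sqrt{c_0^2-|c_4|^2}}{4\omega}.$$

At the amplitude of ref. 7, the quadrature of Section 4.2 gives $|c_4|/c_0\simeq0.23$, so the cooling is only about one percent. Stronger fields bring the reading toward $T/2$.

Our theorems concern weak coupling at a fixed drive and a field-independent barrier. The lower bound holds for either sign of the detuning, but we have proved the line shape (10) only for $\Delta>0$. Whether a floor persists at strong coupling, or for field-dependent barriers, remains open.
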